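\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\sED}{sED}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Enc}{\mathrm{Enc}}

\title{Streaming $k$-edit approximate pattern matching via marked substrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhattacharya and Kouck\'y that streaming $k$-edit approximate pattern matching can be solved in $\OO(k^2)$ space and $\OO(k^2)$ time per arriving symbol. Like theirs, our algorithm cuts the pattern and the text into blocks and passes the blocks to a $k$-mismatch algorithm. We replace their grammar-based decomposition by one rule: mark each string whose length $\ell$ is a power of two with probability about $1/(k\ell\log n)$, and end a block as soon as it contains a marked string. We prove from scratch every property of the blocks that the algorithm needs.
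\end{abstract}

\section{Introduction}

Locating a pattern $P$ in a text $T$ is one of the oldest problems on strings, and it has had linear-time solutions since the 1970s~\cite{KMP77}. Those solutions keep the pattern in memory. Porat and Porat~\cite{PP09} showed that a randomized algorithm can scan the text in poly-logarithmic space. They also treated {\em $k$-mismatch approximate pattern matching}, where an occurrence may differ from $P$ in $k$ positions. Clifford, Kociumaka and Porat~\cite{CKP19} solved that problem in $\OO(k)$ space and $\OO(\sqrt k)$ time per symbol in the {\em streaming} model. There the pattern and then the text are read once, and all stored information counts as space.

In {\em $k$-edit approximate pattern matching}, an occurrence may also contain insertions and deletions. Let $d_t$ be the least edit distance between $P$ and a suffix of the first $t$ symbols of $T$. After the $t$-th text symbol, the algorithm must output $d_t$ if $d_t\le k$, and $\infty$ otherwise. Following work of Starikovskaya~\cite{Sta17}, Kociumaka, Porat and Starikovskaya~\cite{KPS21} gave a streaming algorithm with $\OO(k^5)$ space and $\OO(k^8)$ amortized time per symbol. The best bounds known to us are due to Bhattacharya and Kouck\'y~\cite{BK23b}, and this paper gives a simpler proof of them. Throughout, $n$ is a given upper bound on $|P|+|T|$, and $\OO$ hides factors poly-logarithmic in $n$.

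\begin{theorem}[\cite{BK23b}]\label{t-main}
For every integer $k\ge0$, $k$-edit approximate pattern matching has a randomized streaming algorithm that stores $\OO(k^2)$ bits and spends $\OO(k^2)$ worst-case time on each symbol of the pattern and of the text. With probability at least $1-1/n$, all its outputs are correct. (For $k=0$ both bounds mean $\OO(1)$.)
\end{theorem}

We keep the outline of~\cite{BK23b}: cut both strings into blocks that have descriptions of size $\OO(k)$, recover the differing blocks with the algorithm of~\cite{CKP19}, and add up their edit distances. The difficulty lies in producing the blocks, and \cite{BK23b} imports them from a separate paper~\cite{BK23a}. That construction alternates random splitting with compression by locally consistent parsing for $O(\log n)$ rounds, and it outputs a grammar for each block. A new symbol can change several of the most recent grammars. The algorithm therefore needs a procedure to rebuild them, a proof that older ones are stable, and buffers to handle the delay.

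We cut in a single left-to-right pass, whenever the current block ends with a randomly {\em marked} string, and we never revise a cut. A string whose length $\ell$ is a power of two is marked with probability roughly $1/(k\ell)$, ignoring logarithms. This one choice gives both properties that we need.
\begin{itemize}
\item The $k$ edits touch $O(k\ell)$ substrings of length $\ell$. With good probability none of these is marked, and then the pattern and its occurrence are cut at corresponding places (Lemma~\ref{l-align}).
\item A block ends before it collects more than $\OO(k\ell)$ distinct substrings of length $\ell$ (Lemma~\ref{l-few}). A greedy procedure stores any such string online in $\OO(k)$ space (Lemmas~\ref{l-anchors} and~\ref{l-summary}).
\end{itemize}
Apart from basic hashing, the proof relies on two outside results. One is the $k$-mismatch algorithm of~\cite{CKP19}, which concerns Hamming distance only. The other is the textbook algorithm of Landau and Vishkin. The original proof needs both as well. We use no theorem of~\cite{BK23a}, no locally consistent parsing, and no algorithm for grammar-compressed strings.

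\subsection{Related work}

Offline, Landau and Vishkin~\cite{LV89} solved the $k$-edit problem in time $O(k|T|)$. Cole and Hariharan~\cite{CH02} obtained $O(|T|+k^4|T|/|P|)$. Up to logarithmic factors, the exponent of $k$ was lowered to $3.5$ by Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW22} and to $3$ by Kociumaka~\cite{Koc26}. Kociumaka, Nogler and Wellnitz~\cite{KNW24} showed that all the occurrences can be encoded in $\OO(k|T|/|P|)$ bits. Kouck\'y and Saks~\cite{KS24} built edit distance sketches of size $k\cdot n^{o(1)}$ on top of the decomposition of~\cite{BK23a}. Neither of the last two results comes with a small-space streaming algorithm.

Several of our ingredients have earlier sources. Cutting where a sliding window of one fixed length has a special hash value is known as content-defined chunking~\cite{MCM01}, and Zhang and Zhang~\cite{ZZ19} used hash-based cuts for edit distance. The overview in~\cite{BK23a} observes that one window length is enough for random strings, and it turns to repeated compression for general strings. Our observation is that using all power-of-two lengths at once, at rates inversely proportional to the length, is already enough. We borrow two small devices from~\cite{BK23a}: sampling with $O(\log n)$ pair-wise independent functions, and tagging the encoding of a block with a fingerprint.

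The number of distinct substrings of length $\ell$, divided by $\ell$, was related to compressibility by Raskhodnikova, Ron, Rubinfeld and Smith~\cite{RRRS13}. Kociumaka, Navarro and Prezza~\cite{KNP23} showed that its maximum over $\ell$ controls the size of a block tree, a structure that can also return fingerprints~\cite{NP19,KNP23}. Section~\ref{s-summary} gives an online relative of that structure. It finds repetitions by looking up a sliding window in a sparse dictionary, in the manner of Bentley and McIlroy~\cite{BM99}.

\section{Notations and preliminaries}

Symbols are integers from $\{1,\dots,n^{O(1)}\}$, a machine word has $O(\log n)$ bits, and the input does not depend on the random choices of the algorithm. We may assume that $n$ is a sufficiently large power of two and that $1\le k\le n$. (The answers for $k=1$ determine those for $k=0$.) The numbers $1,2,4,\dots,n$ are called {\em scales}. There are $L=\log_2 n+1$ of them.

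For a string $X$ we write $X(i,j]=X[i+1]\cdots X[j]$, and $c_\ell(X)$ is the number of distinct substrings of $X$ of length $\ell$. The edit distance $\ED(X,Y)$ is the least number of single-symbol insertions, deletions and substitutions that turn $X$ into $Y$. We let $\sED(X,Y)$ be the minimum of $\ED(X,Z)$ over all suffixes $Z$ of $Y$. Thus $d_t=\sED(P,T(0,t])$.

\subsection{Fingerprints}\label{s-fingerprints}

Fix a prime $q=n^{O(1)}$ larger than $n^7$ and than every symbol, and pick $\rho\in\F_q\setminus\{0\}$ uniformly. The Karp--Rabin fingerprint~\cite{KR87} of $X$ is $\phi(X)=\sum_i X[i]\,\rho^{|X|-i}\in\F_q$. It satisfies
\begin{equation}\label{e-concat}
\phi(XY)=\rho^{|Y|}\phi(X)+\phi(Y).
\end{equation}
Call $\phi$ {\em collision-free} if it is injective on the set of all substrings of $P$ and $T$. This set has at most $n^2$ elements, and they define distinct polynomials in $\rho$ of degree less than $n$. So $\phi$ is collision-free except with probability $n^4\cdot n/(q-1)\le n^{-2}$.

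\subsection{Computing small edit distances}

A {\em suffix query} to strings $X,Y$ takes $i,j$ and returns the length of the longest common suffix of $X(0,i]$ and $Y(0,j]$.

\begin{proposition}[Landau and Vishkin~\cite{LV88,LV89}]\label{p-lv}
Let $d$ be either $\ED(X,Y)$ or $\sED(X,Y)$. Given $|X|$, $|Y|$ and an integer budget $\beta\ge0$, one can compute $d$ if $d\le\beta$, and report $d>\beta$ otherwise, using $O((\min(d,\beta)+1)^2)$ time and suffix queries.
\end{proposition}

This is the usual diagonal algorithm, run on the reversed strings. Round $e=0,1,\dots,\beta$ finds the furthest cell of value at most $e$ on each of at most $2e+1$ diagonals of the edit distance table, with one query per diagonal. For $\ED$ it stops at the cell that uses up both strings. For $\sED$ it stops at any cell that uses up $X$.

\section{Decomposition algorithm}\label{s-decomposition}

Let $\lambda=5\log_2 n$, and let $D$ be the smallest power of two with $D\ge 6k\lambda L$, so $D=\OO(k)$. Draw functions $h_1,\dots,h_\lambda:\F_q\to\{0,\dots,Dn-1\}$ independently from a pair-wise independent family with uniform values. Random affine maps over $\F_2$, applied to binary representations, will do. They take $\OO(1)$ space and evaluation time.

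A string $W$ is {\em marked} if $|W|$ is a scale and $D\cdot|W|$ divides $h_i(\phi(W))$ for some $i$. For a string whose length is a scale, each $h_i$ meets this condition with probability exactly $1/(D|W|)$.

\begin{quote}
{\bf Cutting rule.} Start with an empty {\em open} block and append the input symbols to it one by one. Whenever the open block has a marked suffix, {\em close} it and start a new empty open block.
\end{quote}

The rule splits a string into closed blocks followed by one open block, which may be empty. Fix $t$, and let the resulting decompositions be
\[
P=P_0P_1\cdots P_r\qquad\text{and}\qquad T(0,t]=T_0T_1\cdots T_s,
\]
where $P_r$ and $T_s$ are open. We pair the blocks from the right and define the {\em estimate}
\begin{equation}\label{e-estimate}
E_t=\sED(P_0,T_{s-r})+\sum_{i=1}^{r}\ED(P_i,T_{s-r+i}),
\end{equation}
with $E_t=\infty$ if $s<r$. In the next two lemmas $\phi$ is fixed, and the probability is over $h_1,\dots,h_\lambda$.

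\begin{lemma}\label{l-align}
We always have $E_t\ge d_t$. If $d_t\le k$, then $E_t=d_t$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
A finite $E_t$ is the cost of some way of editing $P$ into a suffix of $T(0,t]$, so $E_t\ge d_t$. Now let $e=d_t\le k$. An optimal sequence of edits, chosen independently of the $h_i$, gives factorizations
\[
P=U_0\,a_1\,U_1\cdots a_e\,U_e,\qquad T(0,t]=V\,U_0\,b_1\,U_1\cdots b_e\,U_e,
\]
where each $a_j$ and each $b_j$ is a single symbol or empty. Call $V$ and the displayed copies of the $U_j$ {\em segments}. They may be empty. Between consecutive segments there is a {\em junction}, which is one symbol or an empty gap. The two strings have $2e+1\le 3k$ junctions in total.

Call an interval of positions in $P$ or $T(0,t]$ {\em dirty} if it does not lie within one segment. A dirty interval contains a junction symbol or straddles a junction gap, so at most $3k\ell$ dirty intervals have length $\ell$. Hence the probability that some dirty interval spells a marked string is at most
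\[
\sum_{\text{scales }\ell}3k\ell\cdot\frac{\lambda}{D\ell}=\frac{3k\lambda L}{D}\le\frac12 .
\]

Suppose that this does not happen. Then no junction symbol closes a block. While the rule reads a copy of $U_j$, every marked suffix of the open block lies within that copy, so the part of the open block before the copy has no effect. The symbols of the copy that close a block are therefore exactly those that would do so on the input $U_j$ alone. In particular, they are the same in the pattern and in the text.

So exactly $r$ symbols of $U_0b_1U_1\cdots b_eU_e$ close a text block. The cuts after them split this string into $Z,T_{s-r+1},\dots,T_s$, where $Z$ is a suffix of $T_{s-r}$. These pieces arise from $P_0,P_1,\dots,P_r$, respectively, by the $e$ edits $a_j\to b_j$, each made within one piece. Thus $E_t\le e$.
\end{proof}

\begin{lemma}\label{l-few}
Let $\phi$ be collision-free. With probability at least $1-n^{-2}$, every block $B$ of every prefix of $P$ or $T$ satisfies $c_\ell(B)\le 2D\ell$ for all powers of two $\ell$.
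\end{lemma}

\begin{proof}
The claim is trivial for $\ell>n$. Fix a scale $\ell$ and a substring $X$ of $P$ or $T$ with $c_\ell(X)\ge 2D\ell$. For a given $i$, count the distinct substrings $W$ of $X$ of length $\ell$ for which $D\ell$ divides $h_i(\phi(W))$. The count has mean $\mu\ge2$, and by pair-wise independence its variance is at most $\mu$. By Chebyshev's inequality it is zero with probability at most $1/\mu\le1/2$. So $X$ has no marked substring with probability at most $2^{-\lambda}=n^{-5}$.

There are at most $n^3$ pairs $(\ell,X)$. Hence, with probability at least $1-n^{-2}$, every such $X$ has a marked substring. By the cutting rule, a block without its last symbol has no marked substring, so it has fewer than $2D\ell$ distinct substrings of length $\ell$. The last symbol adds at most one more.
\end{proof}

\subsection{Storing a block}\label{s-summary}

A block can be very long, so we store a {\em summary} of it that gives access to fingerprints. In this subsection $\phi$ is collision-free, $B$ is a substring of $P$ or $T$, and $F(x)=\phi(B(0,x])$.

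Fix a scale $\ell$. The {\em window} $W_\ell(x)$ is the suffix of $B(0,x]$ of length $\min(2\ell,x)$. We scan $x=1,\dots,|B|$ and select the {\em hits} and {\em anchors} of scale $\ell$ greedily.
\begin{enumerate}
\item[(i)] If $W_\ell(x)=W_\ell(u)$ for an anchor $u<x$, then $x$ is a hit with {\em source} $u$.
\item[(ii)] Otherwise, if $x\ge\ell$ and none of $x-\ell+1,\dots,x-1$ is a hit, then $x$ is an anchor, and it is a hit with source $x$.
\end{enumerate}
Anchors have distinct windows, so sources are unique. By (ii), every $\ell$ consecutive positions of $B$ contain a hit. Also, every anchor is at least $\ell$, and any two anchors are at least $\ell$ apart.

\begin{lemma}\label{l-anchors}
There are at most $4+c_{4\ell}(B)/\ell$ anchors of scale $\ell$.
\end{lemma}

\begin{proof}
All but at most four anchors $u$ satisfy $4\ell\le u\le|B|-\ell+1$. Take such an anchor. We claim that the string $B(u-3\ell,u]$ has no occurrence in $B$ that ends at a position $v<u$. Suppose it has. Choose a hit $v-i$ with $0\le i<\ell$, and let $w$ be its source. Then $w\le v-i<u-i$ and
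\[
W_\ell(u-i)=W_\ell(v-i)=W_\ell(w).
\]
So $u-i$ is a hit by (i). Whether $i=0$ or $i>0$, this prevents (ii) from making $u$ an anchor, a contradiction.

The $\ell$ substrings of length $4\ell$ that end at $u,\dots,u+\ell-1$ all contain $B(u-3\ell,u]$. By the claim, each of them occurs there for the first time. Different anchors give disjoint ranges of end positions, and first occurrences at different positions are different strings. Thus each such anchor contributes $\ell$ strings of its own to $c_{4\ell}(B)$.
\end{proof}

We describe a hit $x$ with source $u$ by the triple $(x,u,F(x))$. For a positive multiple $z\le|B|$ of $\ell$, the {\em link} $(\ell,z)$ is the triple of the last hit $x\le z$ of scale $\ell$. Note that $z-\ell<x\le z$. The {\em record} of a position $v\ge1$ consists of $v$, $F(v-1)$, $F(v)$ and, for each scale $\ell$:
\begin{itemize}
\item the at most three links $(\ell,z)$ with $v-3\ell<z\le v$;
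\item the triple of the last hit $x\le v$ of scale $\ell$, if there is one;
\item the fingerprint of $W_\ell(v)$, if $v$ is an anchor of scale $\ell$.
\end{itemize}
A record takes $O(L)$ words. The {\em summary} of $B$ lists, in order of position, the records of the anchors of all scales and the record of $|B|$. The empty string has the empty summary. For fixed $\phi$, the summary depends only on the string $B$.

\begin{lemma}\label{l-summary}
Given the summary of $B$, which occupies $S$ words, one can compute
\begin{enumerate}
\item the fingerprint of any $B(i,j]$ in time $\OO(1)$, and
\item the summary of $Ba$ in time $\OO(S+1)$, for any symbol $a$ such that $Ba$ is a substring of $P$ or $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, by~\eqref{e-concat} it is enough to compute $F(p)$ for a given $p$. We do so recursively, using a position $v\ge p$ whose record is in the summary. Initially $v=|B|$. If $v-p\le1$, the record of $v$ contains $F(p)$.

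Otherwise, let $\ell$ be the scale with $2\ell\le v-p<4\ell$, and let $z$ be the multiple of $\ell$ with $p+\ell\le z<p+2\ell$. Then $v-3\ell<z<v$, so the record of $v$ contains the link $(\ell,z)$, say $(x,u,F(x))$. As $z-\ell<x\le z$, we have $0<x-p<2\ell$. Hence $B(p,x]$ is a suffix of $W_\ell(x)=W_\ell(u)$, so it equals $B(p',u]$ for $p'=u-(x-p)$. By~\eqref{e-concat},
\[
F(x)-\rho^{x-p}F(p)=F(u)-\rho^{x-p}F(p').
\]
We find the record of the anchor $u$ by binary search, read $F(u)$, compute $F(p')$ recursively with $u$ in place of $v$, and solve for $F(p)$. Since $u-p'<2\ell$, the scale decreases at every step, so there are at most $L$ steps.

For the second part, let $x=|B|+1$. We have $F(x)=\rho F(x-1)+a$. For each scale $\ell$, the first part and~\eqref{e-concat} give the fingerprint of $W_\ell(x)$. Comparing it with the stored fingerprints of the anchor windows decides (i), and the position of the last hit decides (ii). To form the record of $x$, we take the links and last hits from the record of $x-1$ and update the last hit of each scale. For each $\ell$ dividing $x$, we copy that hit into the new link $(\ell,x)$ and drop the link $(\ell,x-3\ell)$ if present. Finally we discard the record of $x-1$, unless $x-1$ is an anchor of some scale.
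\end{proof}

\subsection{Encoding a block}\label{s-encoding}

Suppose that the conclusion of Lemma~\ref{l-few} holds. By Lemma~\ref{l-anchors}, every block has at most $4+8D$ anchors of each scale. So its summary, preceded by its length and padded with zeros, can be written in exactly $M$ words, for a fixed $M=O(DL^2)=\OO(k)$. For $j=1,\dots,M$ let
\[
\Enc_j(B)=\bigl(\phi(B),\ \text{the $j$-th of these words}\bigr).
\]
We view $\Enc_j(B)$ as one symbol from an alphabet of size $n^{O(1)}$. If $\phi$ is collision-free, then for all blocks $B,B'$ and every $j$,
\begin{equation}\label{e-enc}
\Enc_j(B)=\Enc_j(B')\iff B=B'.
\end{equation}

\subsection{$k$-mismatch approximate pattern matching}

The {\em mismatch information} of two strings $X,Y$ of equal length is the list of all triples $(i,X[i],Y[i])$ with $X[i]\ne Y[i]$. We use the main theorem of~\cite{CKP19}. As in~\cite{BK23b}, we state it in terms of an upper bound $n$ on the length of the input.

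\begin{proposition}[Clifford, Kociumaka and Porat~\cite{CKP19}]\label{p-ckp}
For every constant $c$ there is a randomized streaming algorithm with the following behaviour. It receives $n$ and $K$, and then reads a pattern followed by a text, of total length at most $n$, over an alphabet of size $n^{O(1)}$. After each text symbol it reports whether the text read so far has a suffix of the pattern's length within Hamming distance $K$ of the pattern. If so, it supplies the mismatch information on request in time $O(K)$. It uses $\OO(K)$ bits and $\OO(\sqrt K)$ time per symbol, and the probability that it ever errs is at most $n^{-c}$.
\end{proposition}

An instance of this algorithm with $K=k+1$ and $c=4$ will be called a {\em matcher}.

\section{Algorithm overview}

One {\em run} of the algorithm computes the estimate $E_t$ whenever $E_t\le k$. Equal blocks contribute nothing to~\eqref{e-estimate}, so the run needs only the two open blocks and the unequal pairs of closed blocks. It stores the summaries of the open blocks itself. It sends the closed blocks to $M$ matchers, one for each word of a summary. By~\eqref{e-enc} all the matchers see mismatches at the same places, and together they return the whole summaries of the unequal pairs.

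We choose $\phi$ once and execute $R=3\log_2 n$ runs in parallel. Each run has its own independent functions $h_1,\dots,h_\lambda$ and its own matchers. After each text symbol we output the smallest of the $R$ answers.

\section{Description of the algorithm}

A run processes the pattern and then the text with the first two procedures below, starting each string with an empty open block. When the pattern ends, the run saves $r$ and the summary of $P_r$, and tells the matchers that their patterns are complete. After each text symbol it also executes the third procedure.

During the text the run keeps a list $\mathcal L$, which may have the special value {\em void}. If $r>0$, the list is initially void. If $r=0$, the matchers are not used and the list is always empty.

\medskip\noindent
{\em Symbol arrival.} Append the symbol to the summary of the open block by Lemma~\ref{l-summary}. For each scale $\ell$ up to the length of the block, compute the fingerprint of its suffix of length $\ell$ and test whether that suffix is marked. If some suffix is marked, commit the block and start an empty one.

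\medskip\noindent
{\em Committing a block $B$.} For $j=1,\dots,M$, feed $\Enc_j(B)$ to the $j$-th matcher. If $B$ is a text block, let $T_0,\dots,T_{s-1}=B$ be the text blocks closed so far, and recompute $\mathcal L$ as follows. Unless all the matchers report an occurrence, make $\mathcal L$ void. Otherwise request their mismatch information. For each $i\in\{0,\dots,r-1\}$ with $P_i\ne T_{s-r+i}$, the $j$-th matcher supplies the $j$-th word of both summaries. Let $\mathcal L$ consist of these indices $i$, each with its two summaries.

\medskip\noindent
{\em Pattern edit distance query.} If $\mathcal L$ is void, answer $\infty$. Otherwise evaluate, one after another, the terms of~\eqref{e-estimate} for the indices in $\mathcal L$ and for the index $r$, where index $0$ refers to the $\sED$ term. For each term use Proposition~\ref{p-lv} with budget $k$ minus the sum of the terms found so far. Answer its suffix queries by binary search, comparing fingerprints obtained from the two summaries. If some term exceeds its budget, answer $\infty$. Otherwise answer the sum.

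\medskip
A run that would need more than $M$ words for a summary, or would exceed the bounds of Sections~\ref{s-time} and~\ref{s-space}, stops and answers $\infty$ from then on. This can happen only under one of the first three events of the next section.

\section{Correctness of the algorithm}

We consider four bad events.

\medskip\noindent
{\bf Event 1:} $\phi$ is not collision-free. By Section~\ref{s-fingerprints} this has probability at most $n^{-2}$. From now on fix a collision-free $\phi$.

\medskip\noindent
{\bf Event 2:} the conclusion of Lemma~\ref{l-few} fails in some run. This has probability at most $Rn^{-2}$.

\medskip\noindent
{\bf Event 3:} some matcher errs. The encoded blocks do not depend on the random choices of the matchers, so this has probability at most $RMn^{-4}\le Rn^{-2}$.

\medskip\noindent
{\bf Event 4:} for some $t$ with $d_t\le k$, every run has $E_t\neq d_t$. For fixed $\phi$ the runs are independent, so by Lemma~\ref{l-align} this has probability at most $n2^{-R}=n^{-2}$.

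\medskip
The total is at most $(2R+2)n^{-2}\le1/n$. Suppose that none of the events occurs. By Lemma~\ref{l-summary}, each run maintains correct summaries and follows the cutting rule exactly. We check that after $t$ text symbols it answers $E_t$ if $E_t\le k$, and $\infty$ otherwise.

By~\eqref{e-enc}, the list $\mathcal L$ is void exactly when $s<r$ or more than $k+1$ indices $i<r$ have $P_i\ne T_{s-r+i}$. In the first case $E_t=\infty$. In the second case more than $k$ of these indices are positive, and each positive one contributes at least $1$ to~\eqref{e-estimate}. In both cases $E_t>k$, and the run answers $\infty$. If $\mathcal L$ is not void, then every term that the query skips compares two equal blocks and is zero. So the query returns $E_t$ if $E_t\le k$, and $\infty$ otherwise.

Since $E_t\ge d_t$, no run answers less than $d_t$, and all runs answer $\infty$ when $d_t>k$. When $d_t\le k$, some run answers $d_t$, because Event~4 does not occur. Hence the smallest answer is correct for every $t$.

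\section{Time complexity of the algorithm}\label{s-time}

In each run, a symbol causes at most one call to each of the three procedures.

{\em Symbol arrival.} Updating the summary takes time $\OO(M)=\OO(k)$, and testing the at most $L$ suffixes takes time $\OO(1)$.

{\em Committing a block.} Each of the $M$ matchers reads one symbol and reports at most $k+1$ mismatches. This takes time $M\cdot\OO(k)=\OO(k^2)$, including the assembly of $\mathcal L$.

{\em Pattern edit distance query.} A suffix query takes time $\OO(1)$ by Lemma~\ref{l-summary}. At most $k+2$ terms are evaluated. Let $e_i$ be the smaller of the $i$-th evaluated term and its budget. The choice of budgets gives $\sum_i e_i\le k$, so
\[
\sum_i(e_i+1)^2\le\Bigl(\sum_i(e_i+1)\Bigr)^2\le(2k+2)^2 .
\]
By Proposition~\ref{p-lv}, the query takes time $\OO(k^2)$.

With $R=O(\log n)$ runs, the worst-case time per symbol is $\OO(k^2)$.

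\section{Space complexity of the algorithm}\label{s-space}

A run stores its hash functions in $\OO(1)$ bits. It holds $O(k)$ summaries of $M=\OO(k)$ words each, and $M$ matchers of $\OO(k)$ bits each. The working space of a query is bounded by its running time. All $R$ runs together therefore use $\OO(k^2)$ bits. This completes the proof of Theorem~\ref{t-main}.

\end{document}
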